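\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,bm,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{scheme*}{Scheme}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\bm{\Sigma}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\be}{\bm{e}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title{A Counting Proof for the Dirty MIMO Multiple-Access Channel}
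\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the dirty multiple-access channel, each transmitter knows one additive interference in advance, and the receiver knows none of them. Khina, Kochman and Erez found the capacity region of the multiple-input multiple-output (MIMO) version at high signal-to-noise ratios. Their proof combines a joint triangularization of the channel matrices, a space--time extension of it for more than two users, and the lattice coding theorem for the scalar channel. We give a short proof that uses none of these. Signals are rounded to a fine grid and hashed by a single linear form modulo a prime. A collision count shows that every transmitter can reach a constant fraction of the hash values. Polynomially many shifts supply the remaining values, and the receiver treats these shifts as noise. The argument is the same for any number of users and antennas. It gives deterministic codes that meet the power constraints for every message and every interference.
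\end{abstract}

\section{Introduction}
\label{s:intro}

Costa \cite{Costa83} discovered that a Gaussian interference $s$ in the channel
\begin{align*}
    y = x + s + z
\end{align*}
costs no rate if the transmitter knows it ahead of time; here $x$ is the input and $z$ is unit-power Gaussian noise. Erez, Shamai and Zamir \cite{ESZ} used lattices to obtain the same conclusion for arbitrary interference.

Philosof, Zamir, Erez and Khisti \cite{PZEK} studied the \emph{dirty multiple-access channel} (DMAC), in which user $k$ ($k=1,\ldots,K$) has power $P_k$ and knows only its own term $s_k$ of the interference. They proved that at high signal-to-noise ratio (SNR) the sum-capacity is $\frac12 \log P + o(1)$, where
\begin{align*}
    P \triangleq \min_{k=1,\ldots,K} P_k .
\end{align*}
In their scheme, each user moves its interference into a coset of a common lattice, and the receiver reduces its output modulo that lattice.

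Khina, Kochman and Erez \cite{KKE} treated the multiple-input multiple-output (MIMO) DMAC
\begin{align}
\label{eq:model}
    \by = \sum_{k=1}^K \left( \bH_k \bx_k + \bs_k \right) + \bz ,
\end{align}
with $N_r$ receive antennas and $\det(\bH_k \bH_k^T) = 1$. Their main result is that the region
\begin{align}
\label{eq:region}
    \sum_{k=1}^K R_k \leq \frac{N_r}{2} \left[ \log \frac{P}{N_r} \right]^+
\end{align}
is achievable \cite[Thms.~1 and 3]{KKE}, where $[x]^+ \triangleq \max\{x,0\}$, and that it is the capacity region up to $o(1)$ as $P \to \infty$ \cite[Cors.~2 and 3]{KKE}.

The difficulty is that the receiver sees the $K$ power constraints as $K$ different ellipsoids, and one lattice has to serve them all. The proof in \cite{KKE}, which is the only one we know of, handles this by a reduction to scalar channels with equal gains. For two users it invokes the joint equi-diagonal triangularization of \cite{JET}. For more users that decomposition need not exist, and it is replaced by the truncated space--time decomposition of \cite{KJET}. The scalar channels are then coded by the theorem of \cite{PZEK}, which in turn needs lattices that are good for quantization \cite{ZamirFeder,OE}.

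We instead use directly the fact that the $K$ ellipsoids have \emph{equal volumes} when all users work at power $P$. Rounding to a fine grid turns them into large finite sets. A random linear hash has few collisions on all of these sets at once, whatever their shapes. It therefore maps each of them onto a constant fraction of its range. We do not try to make the hash surjective. Rather, each user may miss its target hash value by a shift taken from a list of polynomial size. The total shift then takes only polynomially many values, so leaving it unknown to the receiver costs no rate. The number of messages is, to exponential order, the volume of an ellipsoid divided by the volume of the noise ball, and this gives \eqref{eq:region}.

The tools are classical. Aligning the interferences by a common linear map is the idea of \cite{PZEK,PZ}, which goes back to K\"orner and Marton \cite{KM}; Padakandla and Pradhan \cite{PP} developed it for finite channels with i.i.d.\ states. Random linear codes on a fine grid were used to build lattices by Loeliger \cite{Loeliger} and by Ordentlich and Erez \cite{OE}. Our contribution is to combine these ideas with a short list of shifts, so that neither a matrix decomposition nor a theorem on good lattices is needed.

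Section~\ref{s:model} fixes the model. Section~\ref{s:hash} proves the one lemma that we use. Section~\ref{s:main} gives the scheme and proves the main result, and Section~\ref{s:discussion} compares it with other approaches. The Appendix proves the outer bound.

\section{Problem Statement}
\label{s:model}

We use the model of \cite{KKE}. In \eqref{eq:model}, the output $\by$, the interferences $\bs_k$ and the noise $\bz$ lie in $\RR^{N_r}$, and the input $\bx_k$ lies in $\RR^{N_{t;k}}$. The noise entries are i.i.d.\ standard Gaussian. The matrices $\bH_k$ are known to all parties and are proper in the following sense.

\begin{defn}[Proper \cite{KKE}]
A real $N_r \times N_t$ matrix $\bH$ is \emph{proper} if $\det(\bH \bH^T) = 1$. In particular, its rank is $N_r \leq N_t$.
\end{defn}

A code uses the channel $n$ times. From now on $\by$, $\bx_k$, $\bs_k$ and $\bz$ denote whole blocks, stacked into columns. With $d \triangleq n N_r$ and $\mH_k \triangleq \bI_n \otimes \bH_k$, the channel reads
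\begin{align*}
    \by = \sum_{k=1}^K \left( \mH_k \bx_k + \bs_k \right) + \bz \;\in\; \RR^d .
\end{align*}

User $k$ has a message $w_k$, uniform on $\{1, \ldots, \lceil 2^{n R_k} \rceil\}$; the messages and the noise are mutually independent. It sends $\bx_k = f_k(w_k, \bs_k)$, and we require
\begin{align*}
    \| \bx_k \|^2 \leq n P_k \qquad \text{for all } w_k \text{ and } \bs_k .
\end{align*}
The receiver computes from $\by$ an estimate $\hat w$ of the tuple $w = (w_1, \ldots, w_K)$. A tuple of non-negative rates is achievable if, for every $\eps > 0$, some code has
\begin{align*}
    \Pr(\hat w \neq w) \leq \eps \qquad \text{for all } \bs_1, \ldots, \bs_K \in \RR^d .
\end{align*}
Taking the closure of the set of these tuples gives the capacity region. As usual, a region is called achievable if it lies in the capacity region. We write $R \triangleq \sum_k R_k$, and $\log$ is to base~2.

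Let $\gamma$ be such that the $N_r$ singular values of each $\bH_k$ are at least $1/\gamma$. The image of a ball of radius $r$ under $\mH_k$ is an ellipsoid in $\RR^d$ whose semi-axes are $r$ times the singular values of $\mH_k$. This has two consequences.
\begin{itemize}
\item[(a)] The ellipsoid has the same volume as a ball of radius $r$ in $\RR^d$, since the singular values have unit product.
\item[(b)] Every $\be \in \RR^d$ equals $\mH_k \bx$ for some $\bx$ with $\|\bx\| \leq \gamma \|\be\|$.
\end{itemize}

\section{Background: Hashing and Covering by Shifts}
\label{s:hash}

We write $\ZZ_p$ for the integers modulo $p$, and $A \pm B$ for $\{a \pm b : a \in A,\, b \in B\}$. The next lemma joins two standard arguments. One is the collision count of universal hashing \cite{CW}. The other is the covering of a group by few translates of a dense set, as in Lorentz \cite{Lorentz}, Rogers \cite{Rogers} and Lautemann \cite{Lautemann}.

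\begin{lemma}
\label{lem:hash}
Let $p$ be a prime, and let each of $A_1, \ldots, A_K \subset \ZZ^d$ contain $p$ vectors that are distinct modulo $p$. Then there are an additive map $\phi: \ZZ^d \to \ZZ_p$ and a set $T \subseteq \ZZ_p$ of size at most $L \triangleq \lceil 2K \ln (Kp) \rceil$ such that
\begin{align*}
    \phi(A_k) + T = \ZZ_p , \qquad k = 1, \ldots, K .
\end{align*}
\end{lemma}

\begin{proof}
Keep in each $A_k$ only $m = \lceil p/K \rceil$ vectors, distinct modulo $p$. Let $\phi(\ba) = \bm{\theta}^T \ba \bmod p$, with $\bm{\theta}$ uniform on $\ZZ_p^d$. Two distinct vectors of $A_k$ collide (have the same image) with probability $1/p$. Summed over the $K$ sets, the expected number of colliding pairs is
\begin{align*}
    \frac{K m (m-1)}{2p} < \frac{m}{2} .
\end{align*}
Fix a $\phi$ with fewer than $m/2$ such pairs. Discarding one vector from each pair shows that $|\phi(A_k)| \geq m/2 \geq p/(2K)$ for every~$k$.

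Now form $T$ from $L$ independent uniform elements of $\ZZ_p$. For a given $k$, a given residue lies outside $\phi(A_k) + T$ with probability at most
\begin{align*}
    \Big( 1 - \frac{1}{2K} \Big)^L < e^{-L/(2K)} \leq \frac{1}{Kp} .
\end{align*}
A union bound over the $K$ sets and the $p$ residues completes the proof.
\end{proof}

\section{$K$-User MIMO DMAC}
\label{s:main}

We first state the outer bound. Its first inequality is \cite[Props.~1 and 2]{KKE}, and the second makes its high-SNR behavior explicit. Both are proved in the Appendix.

\begin{prop}[Outer bound]
\label{prop:outer}
For proper $\bH_1, \ldots, \bH_K$, every tuple in the capacity region satisfies
\begin{align*}
    R &\leq \min_{k} \; \max_{\bS \succeq 0, \; \trace \bS \leq P_k} \frac12 \log \det \left( \bI + \bH_k \bS \bH_k^T \right)
 \\ &\leq \frac{N_r}{2} \log \left( \frac{P}{N_r} + \gamma^2 \right) .
\end{align*}
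\end{prop}

The main result is the inner bound.

\begin{thm}[{\cite[Thms.~1 and 3]{KKE}}]
\label{thm:main}
For every $K$ and all proper $\bH_1, \ldots, \bH_K$, the region of non-negative rate tuples that satisfy \eqref{eq:region} is achievable.
\end{thm}

Put $\rho \triangleq \sqrt{P/N_r}$. The zero tuple is achievable and the capacity region is closed, so we may assume that $0 \leq R < N_r \log \rho$. Fix $\delta > 0$ so small that
\begin{align}
\label{eq:beta}
    \beta \triangleq \frac{\rho - \gamma \delta}{1 + 2\delta} > 2^{R/N_r} \geq 1 .
\end{align}
From here on only $n$, and with it $d$, grows.

Let $q: \RR^d \to \ZZ^d$ be the rounding map $q(\bv) = \lfloor \bv/\delta + 1/2 \rfloor$, applied entrywise. Its cells are cubes of volume $\delta^d$ and diameter $\delta \sqrt d$. For all $\bv \in \RR^d$ and $\ba \in \ZZ^d$,
\begin{align}
\label{eq:round}
    \| \delta q(\bv) - \bv \| \leq \tfrac12 \delta \sqrt d , \qquad q(\bv + \delta \ba) = q(\bv) + \ba .
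\end{align}
We round the signals that user $k$ can produce with a little power to spare, and we round the typical noise vectors:
\begin{align*}
    A_k &\triangleq \big\{ q(\mH_k \bx) : \|\bx\| \leq (\rho - \gamma\delta) \sqrt d \big\} ,
 \\ Z &\triangleq \big\{ q(\bv) : \|\bv\| \leq (1 + \delta) \sqrt d \big\} .
\end{align*}
The cells indexed by $A_k$ cover an ellipsoid that, by (a), has the volume of a ball of radius $(\rho - \gamma\delta)\sqrt d$. The cells indexed by $Z$ lie inside a ball of radius $(1 + 2\delta)\sqrt d$. Comparing volumes,
\begin{align}
\label{eq:count}
    |A_k| \geq \beta^d |Z| .
\end{align}
For large $n$, Bertrand's postulate gives a prime $p$ with
\begin{align}
\label{eq:prime}
    \tfrac12 \beta^d |Z| \leq p \leq \beta^d |Z| .
\end{align}
The vectors of $A_k$ have entries of size $O(\sqrt d)$, whereas $p \geq \beta^d/2$. For large $n$ they are therefore distinct modulo $p$, and by \eqref{eq:count} Lemma~\ref{lem:hash} applies. The same bound on the entries gives $\ln p \leq \ln |A_k| = O(d \log d)$, so that
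\begin{align}
\label{eq:L}
    L = O(d \log d) .
\end{align}

\begin{scheme*}[$K$-user MIMO DMAC]
\mbox{}

\textbf{Offline:}
\begin{itemize}
\item Take $\phi$ and $T$ from Lemma~\ref{lem:hash}. Let $S = T + \cdots + T$, with $K$ summands, so that $|S| \leq L^K$.
\item Give each message $w_k$ of each user $k$ a label $c_k(w_k) \in \ZZ_p$, to be chosen in the proof. Write $c(w) = \sum_k c_k(w_k)$.
\end{itemize}

\textbf{Transmitter $k$:}
\begin{itemize}
\item Selects, by a fixed rule, $\ba_k \in A_k$ and $t_k \in T$ with
\begin{align}
\label{eq:select}
    \phi(\ba_k) + t_k = c_k(w_k) - \phi\big( q(\bs_k) \big) .
\end{align}
Such a pair exists by Lemma~\ref{lem:hash}.
\item Sends the shortest vector $\bx_k$ that satisfies
\begin{align}
\label{eq:send}
    \mH_k \bx_k + \bs_k = \delta \big( \ba_k + q(\bs_k) \big) .
\end{align}
\end{itemize}

\textbf{Receiver:}
\begin{itemize}
\item Looks for a message tuple $\hat w$ with
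\begin{align}
\label{eq:test}
    \phi\big( q(\by) \big) \in c(\hat w) - S + \phi(Z) .
\end{align}
\item Outputs it if there is exactly one, and outputs a fixed tuple otherwise.
\end{itemize}
\end{scheme*}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Power.} Write $\ba_k = q(\mH_k \bx)$ with $\|\bx\| \leq (\rho - \gamma\delta)\sqrt d$. Then \eqref{eq:send} asks that $\mH_k \bx_k = \mH_k \bx + \be$, where
\begin{align*}
    \be = \big( \delta q(\mH_k \bx) - \mH_k \bx \big) + \big( \delta q(\bs_k) - \bs_k \big) .
\end{align*}
By \eqref{eq:round}, $\|\be\| \leq \delta \sqrt d$. Hence, by (b),
\begin{align*}
    \|\bx_k\| \leq \|\bx\| + \gamma \|\be\| \leq \rho \sqrt d = \sqrt{nP} \leq \sqrt{n P_k} .
\end{align*}

\emph{Error event.} By \eqref{eq:send} and \eqref{eq:round},
\begin{align*}
    q(\by) = \sum_{k=1}^K \big( \ba_k + q(\bs_k) \big) + q(\bz) .
\end{align*}
Applying $\phi$ and using \eqref{eq:select}, we get
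\begin{align*}
    \phi\big( q(\by) \big) = c(w) - \sum_{k=1}^K t_k + \phi\big( q(\bz) \big) .
\end{align*}
Since $\sum_k t_k \in S$, the true tuple $w$ passes the test \eqref{eq:test} whenever $q(\bz) \in Z$. Another tuple $w'$ can pass only if
\begin{align}
\label{eq:confuse}
    c(w') - c(w) \in \phi\big( q(\bz) \big) - \phi(Z) + S - S .
\end{align}
Let $\mE$ be the event that $q(\bz) \notin Z$ or that \eqref{eq:confuse} holds for some $w' \neq w$. This event does not involve the interferences. Outside it, decoding is correct for all $\bs_1, \ldots, \bs_K$.

\emph{Labels.} Draw all labels independently and uniformly from $\ZZ_p$, and condition on $w$ and $\bz$. The right side of \eqref{eq:confuse} is then a fixed set of at most $|Z| L^{2K}$ residues. For $w' \neq w$ the left side is uniform on $\ZZ_p$, because some label occurs in $c(w')$ and not in $c(w)$. There are at most $2^{K + nR}$ tuples $w'$. By the union bound and \eqref{eq:prime},
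\begin{align*}
    \Pr(\mE) &\leq \Pr\big( q(\bz) \notin Z \big) + 2^{K + nR} \, \frac{|Z| L^{2K}}{p}
 \\ &\leq \Pr\big( \|\bz\| > (1+\delta)\sqrt d \big) + 2^{K+1} L^{2K} \Big( \frac{2^{R/N_r}}{\beta} \Big)^{d} .
\end{align*}
The first term tends to zero by the law of large numbers, and the second by \eqref{eq:beta} and \eqref{eq:L}. For each large $n$, some fixed choice of labels does at least as well as this average.
\end{proof}

Proposition~\ref{prop:outer} and Theorem~\ref{thm:main} together give the high-SNR capacity region of \cite[Cors.~2 and 3]{KKE}, with an explicit error term.

\begin{corol}
\label{corol:capacity}
Let $\bH_1, \ldots, \bH_K$ be proper and let $P \geq N_r$. The capacity region contains every non-negative tuple with $R \leq \frac{N_r}{2} \log \frac{P}{N_r}$, and each of its tuples satisfies
\begin{align*}
    R \leq \frac{N_r}{2} \log \frac{P}{N_r} + \frac{N_r}{2} \log \left( 1 + \frac{N_r \gamma^2}{P} \right) .
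\end{align*}
The last term tends to zero as $P \to \infty$.
\end{corol}

\begin{remark}
The terminals share no randomness. The list $T$ takes the place of the dither of lattice strategies, in the spirit of Ahlswede's reduction of common randomness to polynomially many values \cite{Ahlswede}. Once the labels are fixed, $\mE$ depends only on $w$ and $\bz$. The error bound therefore holds even if the interferences are chosen with knowledge of the messages and the noise.
\end{remark}

\section{Discussion: Comparison with Other Approaches}
\label{s:discussion}

The step from one channel matrix to $K$ of them requires the decompositions of \cite{JET,KJET} in the proof of \cite{KKE}. Here it amounts to the factors $K$ in Lemma~\ref{lem:hash}. The scalar coding theorem is not an input to our proof; its high-SNR form is the case $N_r = N_{t;k} = 1$ of Corollary~\ref{corol:capacity}.

Another way to avoid decompositions would be to find one lattice that covers space economically with each of the $K$ ellipsoids. The theorem of Ordentlich, Regev and Weiss on random lattice coverings \cite[Thm.~1.2]{ORW} provides such a lattice. Its proof, however, rests on estimates of Rogers and Schmidt and on bounds for Kakeya sets over finite fields; see also Lund \cite{Lund} for the link with linear hashing. In our notation, an exact covering corresponds to $T = \{0\}$. Allowing $T$ to have polynomial size is what makes a collision count sufficient.

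The approach of \cite{KKE} has advantages that lie outside the theorem proved here. It reduces code design to scalar codes, whereas our encoders and decoder search exponentially large sets. It also inherits from \cite{PZEK} a finite-SNR gain over \eqref{eq:region}, which our scheme does not attempt.

\appendix[Proof of Proposition~\ref{prop:outer}]

As in \cite{PZEK,KKE}, we make one interference very strong and set the others to zero. We replace the entropy calculation used there by a shift that absorbs the signals of the other users into the strong interference.

Fix a user $j$ and a code with error probability at most $\eps < 1/4$. Set $\bs_k = \bm{0}$ for $k \neq j$. The other users then contribute
\begin{align*}
    \bb(w) = \sum_{k \neq j} \mH_k f_k(w_k, \bm{0}) ,
\end{align*}
which takes finitely many values. Let $\bu$ be uniform on $[-Q,Q]^d$ and independent of $(w, \bz)$. With $\bs_j = \bu$, the error probability is at most $\eps$. Now take $\bs_j = \bu - \bb(w)$ instead. This changes the law of $(w, \bs_j, \bz)$ by at most $\max_w \|\bb(w)\|_1 / (2Q)$ in total variation. For large $Q$ the error probability is thus at most $2\eps$, while the output becomes
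\begin{align*}
    \by = \bu + \bv , \qquad \bv \triangleq \mH_j \bx_j + \bz .
\end{align*}
Here $\bx_j$ is a function of $(w, \bu)$, and so is independent of $\bz$. Denote binary entropy by $h_b$ and differential entropy by $h$. Fano's inequality and the independence of $w$ and $\bu$ give
\begin{align*}
    (1 - 2\eps) n R - h_b(2\eps) &\leq I(w; \by) \leq I(w; \bv \mid \bu)
 \\ &\leq h(\bv) - h(\bz)
 \\ &\leq \frac{n}{2} \log \det \left( \bI + \bH_j \bS \bH_j^T \right) .
\end{align*}
In the last line, $\bS$ is the second-moment matrix of the input of user $j$, averaged over the $n$ channel uses, so $\trace \bS \leq P_j$. That step uses the Gaussian entropy bound for each channel use and the concavity of $\log\det$. Dividing by $n$, maximizing over $\bS$ and letting $\eps \to 0$ proves the first inequality for achievable tuples, and hence for their closure.

For the second inequality, choose $j$ with $P_j = P$ and put $\bG = (\bH_j \bH_j^T)^{-1/2}$. Then $\det \bG = 1$ and $\trace \bG^2 \leq N_r \gamma^2$. The rows of $\bG \bH_j$ are orthonormal, so $\trace(\bG \bH_j \bS \bH_j^T \bG) \leq \trace \bS \leq P$. The inequality of arithmetic and geometric means, applied to eigenvalues, now gives
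\begin{align*}
    \det \left( \bI + \bH_j \bS \bH_j^T \right) &= \det \left( \bG^2 + \bG \bH_j \bS \bH_j^T \bG \right)
 \\ &\leq \left( \gamma^2 + \frac{P}{N_r} \right)^{N_r} .
\end{align*}
\hfill $\blacksquare$

\end{document}
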